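\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{spt}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\textbf{#1}\par\nopagebreak\vspace{1mm}}
\numberwithin{equation}{section}

\title{Critical Mass for Planar Chemotaxis Systems with Attracting and
Repelling Signals of Unequal Diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

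\begin{document}
\maketitle

\begin{abstract}
We study fully parabolic chemotaxis systems in a smooth bounded planar domain,
in which the cells produce several attracting and repelling signals, each with
its own diffusivity. Under a sign condition on a rational function of the
coefficients, we construct a free energy and determine the critical mass $M_*$.
Every solution of mass at most $M_*$ is global, and every larger mass admits
blow-up in finite time. No symmetry is assumed. For the attraction-repulsion
Keller-Segel system with $D_1\neq D_2$, the condition is
$\chi\alpha/(\xi\gamma)\geq\max\{1,(D_1/D_2)^2\}$, and
$M_*=4\pi/(\chi\alpha/D_1-\xi\gamma/D_2)$.
\end{abstract}

\noindent
{\sc keywords}: attraction-repulsion chemotaxis; unequal diffusivities;
Lyapunov functional; critical mass; finite-time blow-up

\noindent
Mathematics Subject Classification: 35K51, 35B44, 35B45, 35Q92, 92C17.

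\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a bounded domain with smooth boundary. This
paper is concerned with a cell density $u$ and signals $v=(v_1,\dots,v_N)$
governed by
\begin{equation}\label{P}
\begin{cases}
\partial_t u=\Delta u-\nabla\cdot\Bigl(u\sum_{j=1}^N\chi_j\nabla v_j\Bigr),
 & x\in\Omega,\ t>0,\\
\partial_t v_j=D_j\Delta v_j+f_j(v)+\alpha_j u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v_j=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0\geq0,\quad v_j(x,0)=v_{j,0}, & x\in\Omega,
\end{cases}
\end{equation}
where $D_j>0$, $\alpha_j\geq0$, $\chi_j\in\mathbb{R}$, and the $f_j$ are smooth
and globally Lipschitz. The $j$-th signal attracts if $\chi_j>0$ and repels if
$\chi_j<0$. The mass $M:=\io u\,dx$ does not depend on time. We put
$a_j:=\chi_j\alpha_j$ and assume throughout that
\begin{equation}\label{H}
H(y):=\sum_{j=1}^N\frac{a_j}{y+D_j^2}\geq0\quad\text{for all }y\geq0,
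\qquad H\not\equiv0 .
\end{equation}
Then $g:=\sum_j a_j/D_j=\frac2\pi\int_0^\infty H(\omega^2)\,d\omega$ is
positive, and we define
\[
M_*:=\frac{4\pi}{g}.
\]

We have three aims:
\begin{itemize}
\item[1.] to construct a free energy for signals of both signs that diffuse at
different rates,
\item[2.] to prove that solutions with $M\leq M_*$ are global,
\item[3.] to prove that blow-up in finite time occurs for every $M>M_*$, in
every domain $\Omega$.
\end{itemize}

For a single attractant, \eqref{P} is the Keller-Segel system. There,
boundedness below the critical mass is classical \cite{n-s-y}. For global
existence at the critical mass, see \cite{ho} in the whole plane and \cite{crit}
under Neumann conditions. Above the critical mass, Horstmann-Wang \cite{h-w}
found solutions that become unbounded in finite or infinite time, and radial
solutions that blow up in finite time were obtained in \cite{h-v,m-w,m-l-l}.

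Our interest is in signals of opposite signs. The main example is the
attraction-repulsion system
\begin{equation}\label{AR}
\begin{cases}
\partial_t u=\Delta u-\chi\nabla\cdot(u\nabla v)+\xi\nabla\cdot(u\nabla w),\\
\partial_t v=D_1\Delta v-\beta v+\alpha u,\\
\partial_t w=D_2\Delta w-\delta w+\gamma u,
\end{cases}
\end{equation}
with positive coefficients, introduced by Luca et al.\ \cite{luca} to describe
the aggregation of microglia in Alzheimer's disease. A critical mass is known
when both signal equations are made elliptic \cite{t-w,e-s}, and when only the
equation for $w$ is made elliptic \cite{j-w1}. The theory of the fully parabolic
system rests mostly on the assumption $D_1=D_2$. In that case $\chi v-\xi w$
solves a single heat equation up to terms of lower order, as observed by
Tao-Wang \cite{t-w}. For $D_1=D_2=1$ and $\chi\alpha>\xi\gamma$, Fujie-Suzuki
\cite{f-su} proved boundedness for $M<4\pi/(\chi\alpha-\xi\gamma)$,
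Nagai-Seki-Yamada \cite{n-s-ya} proved global existence for subcritical mass in
the whole plane, and Lankeit \cite{l} proved radial blow-up in three dimensions.

This reduction is lost when $D_1\neq D_2$. The closest earlier work is that of
Jin-Wang \cite{j-w2}, who proved that all solutions of \eqref{AR} are bounded
when repulsion is strong, namely when
\[
\frac{\xi\gamma}{\chi\alpha}\geq
\max\Bigl\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac\beta\delta,\frac\delta\beta\Bigr\}.
\]
They left open how solutions behave when this condition fails, and in particular
whether they can blow up. As far as we know, neither a critical mass nor a
blow-up solution has been found for the fully parabolic planar system with
$D_1\neq D_2$.

We first fix the class of solutions.

\begin{defn}[maximal solutions]
Let $u_0,v_{j,0}\in W^{1,\infty}(\Omega)$ and $0\leq u_0\not\equiv0$. The
\textbf{maximal solution} of \eqref{P} is the classical solution that is
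continuous on $\overline\Omega\times[0,\Tm)$, satisfies
$v_j\in L^\infty_{\rm loc}([0,\Tm);W^{1,4}(\Omega))$, and has the largest
possible $\Tm\in(0,\infty]$. It is \textbf{global} if $\Tm=\infty$. The data
are \textbf{regular} if $u_0>0$ on $\overline\Omega$ and all of $u_0,v_{j,0}$
belong to $C^3(\overline\Omega)$ and have zero normal derivative.
\end{defn}

By the standard local theory (\cite{am}; see also \cite[Lemma 3.1]{t-w}), the
maximal solution exists and is unique, it is smooth with $u>0$ for $t>0$, and
$u$ is unbounded if $\Tm<\infty$. For regular data it belongs to
$C^{2,1}(\overline\Omega\times[0,\Tm))$.

\begin{thm}[global existence for subcritical mass]\label{subcritical}
Assume \eqref{H} and $M<M_*$. Then the maximal solution of \eqref{P} is global.
If moreover $\sup_{t>0}\|v(t)\|_{L^1}<\infty$, then
$\sup_{t>0}\|u(t)\|_{L^\infty}<\infty$.
\end{thm}

The condition on $v$ always holds when $f_j(v)=-\beta_jv_j$ with $\beta_j>0$,
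because then $\|v_j(t)\|_{L^1}\leq\|v_{j,0}\|_{L^1}+\alpha_jM/\beta_j$.

\begin{thm}[global existence for critical mass]\label{critical}
Assume \eqref{H} and $M=M_*$. Then the maximal solution of \eqref{P} is global.
\end{thm}

\begin{thm}[finite-time blow-up for supercritical mass]\label{blowup}
Assume \eqref{H}. For every $M>M_*$ and every $T>0$, there are smooth
non-negative initial data of mass $M$ such that $\Tm<T$.
\end{thm}

For \eqref{AR}, the function $H(y)$ has the sign of
$(\chi\alpha-\xi\gamma)y+\chi\alpha D_2^2-\xi\gamma D_1^2$. The three theorems
therefore give the following result.

\begin{cor}[attraction-repulsion system]\label{cor}
Let $D_1\neq D_2$, let $\beta,\delta>0$ be arbitrary, and assume that
\begin{equation}\label{HAR}
\frac{\chi\alpha}{\xi\gamma}\geq\max\Bigl\{1,\frac{D_1^2}{D_2^2}\Bigr\}.
\end{equation}
Then all solutions of the Neumann problem for \eqref{AR} with mass $M$ are
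global if and only if
\[
M\leq\frac{4\pi D_1D_2}{\chi\alpha D_2-\xi\gamma D_1}.
\]
They are bounded if this inequality is strict.
\end{cor}

In particular, solutions can blow up when the condition of \cite{j-w2} fails.
This happens even in the balanced case $\chi\alpha=\xi\gamma$, as soon as the
repellent diffuses faster than the attractant.

We do not treat all parameters with $g>0$. For \eqref{AR}, the interval
$D_1/D_2<\chi\alpha/(\xi\gamma)<\max\{1,(D_1/D_2)^2\}$ is left open.
Remark \ref{converse} shows that our construction of the free energy cannot be
carried out there.

The free energy is found by using the signal equations to rewrite the pairing of
$u$ with the time derivative of the potential. For indirect signal production,
this device is due to Fujie-Senba \cite{f-s}, and Mimura \cite{mi} used it with
unequal rates. Here it leads to a matrix equation whose solvability is a case of
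the negative imaginary lemma of control theory \cite{l-p}; we include a short
proof. As in \cite{l}, terms of lower order only add a constant to the energy
inequality. The resulting dissipation can be degenerate in the signals, so we
control their time derivatives by the past dissipation of the cells. For
blow-up, we adapt the splitting into a core of critical mass and an excess,
which was introduced for radial solutions by Mizoguchi-Winkler \cite{m-w} and
refined into a logarithmic energy-dissipation inequality by Mao-Liu-Li
\cite{m-l-l}. In place of radial symmetry we use weighted virial identities,
symmetrized as in Senba-Suzuki \cite{s-s}.

Section 2 separates the principal part of the signals from a bounded drift, and
Section 3 constructs the functional $\cL$. Section 4 estimates the concentration
of $u$ in terms of the dissipation, and Section 5 deduces lower bounds for the
free energy. Section 6 shows that an entropy bound implies an $L^\infty$ bound.
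The theorems are proved in Sections 7 and 8.

\section{Decomposition of the signals}

We begin with two reductions. Replacing $u$ by $gu$ and $\alpha_j$ by
$\alpha_j/g$, we assume from now on that
\[
g=1,\qquad M_*=4\pi .
\]
We also assume that the data are regular. In Theorems \ref{subcritical} and
\ref{critical}, this is achieved by moving the initial time.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and
$u(E):=\int_{E\cap\Omega}u\,dx$. Balls are open. Constants $C$ may depend on
$\Omega$, on the coefficients of \eqref{P} and on $M$; any other dependence is
indicated.

Let $A:=1-\Delta$ with the Neumann condition. For $1\leq q\leq r\leq\infty$,
$t>0$ and $\kappa:=\frac1q-\frac1r$, we have
\begin{equation}\label{semigroup}
\begin{split}
\|e^{-tA}w\|_r&\leq C(1+t^{-\kappa})e^{-t}\|w\|_q,\\
\|\nabla e^{-tA}w\|_r&\leq C(1+t^{-\frac12-\kappa})e^{-t}\|w\|_q,\\
\|e^{-tA}\nabla\cdot\mathbf{j}\|_r&\leq C(1+t^{-\frac12-\kappa})e^{-t}\|\mathbf{j}\|_q
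\quad\text{if }\mathbf{j}\cdot\nu=0\text{ on }\partial\Omega .
\end{split}
\end{equation}
The first two estimates follow from \cite[Lemma 1.3]{w}, and the third is dual
to the second. We also use the standard bounds for the Green function of $A$
(see \cite{s-s}):
\begin{equation}\label{green}
0\leq G(x,y)\leq C\Bigl(1+\log_+\frac1{|x-y|}\Bigr),\qquad
|\nabla_xG(x,y)|\leq\frac{C}{|x-y|}.
\end{equation}

Define $z_j$ by
\begin{equation}\label{z}
\partial_tz_j+D_jAz_j=u,\qquad z_j(0)=D_j^{-1}A^{-1}u_0,
\end{equation}
so that $\partial_tz_j(0)=0$. Put
\[
r_j:=v_j-\alpha_jz_j,\qquad\varphi:=\sum_ja_jz_j,\qquad
\bb:=\sum_j\chi_j\nabla r_j,\qquad h:=\log u-\varphi .
\]
The first equation of \eqref{P} becomes
\begin{equation}\label{u}
\partial_tu=\nabla\cdot(\nabla u-u\nabla\varphi-u\bb)=\nabla\cdot(u\nabla h-u\bb),
\end{equation}
with no flux through $\partial\Omega$.

\begin{prop}[bounded drift]\label{drift}
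Let $E_0:=\sum_j\|D_jAv_{j,0}-\alpha_ju_0\|_4$. For each $T>0$ there is $K$,
depending on $T$ and on an upper bound for $E_0$, such that
$\|\bb(t)\|_\infty\leq K$ for $t<\min\{T,\Tm\}$. If
$\sup_t\|v(t)\|_1<\infty$, then $\sup_{t<\Tm}\|\bb(t)\|_\infty<\infty$.
\end{prop}

\begin{proof}
By \eqref{semigroup} and \eqref{green}, $\|z_j(t)\|_4\leq CM$. The function
$r_j$ solves
\[
\partial_tr_j+D_jAr_j=D_jv_j+f_j(v),\qquad\|Ar_j(0)\|_4\leq E_0/D_j,
\]
and the right-hand side of the equation is bounded by $C(1+|v|)$. Since
$v_j=\alpha_jz_j+r_j$, Gronwall's inequality bounds $\|v(t)\|_4$ for
$t<\min\{T,\Tm\}$. If $\|v(t)\|_1$ is bounded, then \eqref{semigroup} with
$(q,r)=(1,4)$ bounds $\|v(t)\|_4$ for all $t<\Tm$. Finally,
$\|\nabla e^{-tD_jA}r_j(0)\|_\infty\leq C\|Ar_j(0)\|_4$, and \eqref{semigroup}
with $(q,r)=(4,\infty)$ gives
\[
\|\nabla r_j(t)\|_\infty\leq C\Bigl(1+E_0+\sup_{s\leq t}\|v(s)\|_4\Bigr).\qedhere
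\]
\end{proof}

From now on the signals enter only through $\varphi$ and $\bb$. Signals with the
same diffusivity have the same $z_j$. After adding their coefficients $a_j$, we
may therefore suppose that the $D_j$ are distinct.

\section{Lyapunov functional}

This section constructs a functional that decreases along solutions up to a
constant. For bounded $w\geq0$, set
\[
\cQ(w):=\io wA^{-1}w\,dx,\qquad\cF(w):=\io w\log w\,dx-\frac12\cQ(w).
\]
Along a solution, set
\[
\cD:=\io u|\nabla h|^2\,dx,\qquad
\cR:=A\varphi-u=-\sum_j\frac{a_j}{D_j}\partial_tz_j .
\]
The last equality follows from \eqref{z} and $g=1$.

\begin{prop}[energy inequality]\label{energy}
Let $1<p<2$, let $0<T\leq\Tm$, and suppose that $\|\bb\|_\infty\leq K$ on
$[0,T)$. There are a $C^1$ function $\cL$ and a continuous function
$\Lambda\geq2$ on $[0,T)$ such that
\begin{gather}
\cL'\leq-c_0\Lambda^2+C_0,\label{E1}\\
\cF(u)\leq\cL\leq\io u\log u\,dx+C\Lambda^2,\qquad\cL(0)=\cF(u_0),\label{E2}\\
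\cD^{1/2}+\|\cR\|_p\leq\Lambda,\label{E3}\\
\Bigl|\frac{d}{dt}\io\zeta u\,dx\Bigr|\leq C\Lambda\|\nabla\zeta\|_\infty
\quad\text{for every Lipschitz function }\zeta .\label{E4}
\end{gather}
The positive constants $c_0,C_0,C$ depend on $p$ and $K$, but not on $T$.
\end{prop}

The proof rests on three lemmas. Condition \eqref{H} is used in the first.

\begin{lem}[spectral factorization]\label{factor}
There is $(q_j)\in\mathbb{R}^N$ such that the matrix
\[
P_{jk}:=\frac{2D_jD_k}{D_j+D_k}\,q_jq_k
\]
is positive semidefinite and satisfies $\sum_kP_{jk}/D_k=a_j$ for all $j$.
\end{lem}

\begin{proof}
The polynomial $H(y)\prod_j(y+D_j^2)$ has degree at most $N-1$ and is
non-negative on $[0,\infty)$. Hence it is a positive multiple of a product of
factors $y+c^2$ with $c\in\mathbb{R}$ and $(y+c^2)(y+\bar c^2)$ with
$c\in\mathbb{C}$. Its value at $y=-s^2$ is thus $\Pi(s)\Pi(-s)$ for a real
polynomial $\Pi$ of degree at most $N-1$. Define $q_j$ by the partial fraction
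expansion
\[
W(s):=\frac{\Pi(s)}{\prod_j(s+D_j)}=\sum_j\frac{q_j}{s+D_j}.
\]
Then $W(s)W(-s)=\sum_ja_j/(D_j^2-s^2)$. The residues at $s=-D_j$ give
$q_jW(D_j)=a_j/(2D_j)$, which is the required identity. The matrix $P$ is
positive semidefinite because
$P_{jk}=2\int_0^\infty(q_jD_je^{-D_jt})(q_kD_ke^{-D_kt})\,dt$.
\end{proof}

With this matrix, define
\[
\cL_0:=\io u\log u\,dx-\io u\varphi\,dx
+\frac12\sum_{j,k}P_{jk}\io(\nabla z_j\cdot\nabla z_k+z_jz_k)\,dx .
\]

\begin{lem}[energy identity]\label{identity}
Let $y_j:=z_j-D_j^{-1}A^{-1}u=-D_j^{-1}A^{-1}\partial_tz_j$. Then
\begin{align}
\cL_0&=\cF(u)+\frac12\sum_{j,k}P_{jk}\io y_jAy_k\,dx,\label{split}\\
\cL_0'&=-\cD-\Bigl\|\sum_jq_j\partial_tz_j\Bigr\|_2^2
+\io u\,\bb\cdot\nabla h\,dx.\label{dL0}
\end{align}
\end{lem}

\begin{proof}
Insert $z_j=D_j^{-1}A^{-1}u+y_j$ into $\cL_0$. Since $\sum_kP_{jk}/D_k=a_j$, the
terms linear in $y$ cancel. Since $\sum_ja_j/D_j=1$, the terms quadratic in $u$
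add up to $-\frac12\cQ(u)$. This proves \eqref{split}. Next, conservation of
mass and the symmetry of $P$ give
\[
\cL_0'=\io h\,\partial_tu\,dx-\sum_ja_j\io u\,\partial_tz_j\,dx
+\sum_{j,k}P_{jk}\io\partial_tz_j\,Az_k\,dx .
\]
Substitute $Az_k=(u-\partial_tz_k)/D_k$ in the last sum. The part containing $u$
cancels the middle sum. The remaining part equals
$-\|\sum_jq_j\partial_tz_j\|_2^2$, because
$\frac12P_{jk}(D_j^{-1}+D_k^{-1})=q_jq_k$. The first integral is evaluated by
\eqref{u}.
\end{proof}

Only one combination of the $\partial_tz_j$ appears in \eqref{dL0}. The next
lemma controls each of them. Put $d:=\min_jD_j$ and
\[
k(s):=\bigl(1+s^{\frac1p-\frac32}\bigr)e^{-ds},\qquad
Z(t):=\int_0^tk(t-s)\cD(s)\,ds .
\]
The kernel $k$ is integrable on $(0,\infty)$, since $p<2$.

\begin{lem}\label{zt}
Under the assumptions of Proposition \ref{energy},
$\|\partial_tz_j(t)\|_p^2\leq C(1+Z(t))$.
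\end{lem}

\begin{proof}
Since $\partial_tz_j(0)=0$, equations \eqref{z} and \eqref{u} give
\[
\partial_tz_j(t)=\int_0^te^{-(t-s)D_jA}\,\nabla\cdot(u\nabla h-u\bb)(s)\,ds .
\]
Moreover,
\begin{equation}\label{flux}
\|u\nabla h-u\bb\|_1\leq\sqrt{M\cD}+MK .
\end{equation}
Apply the third estimate in \eqref{semigroup} with $(q,r)=(1,p)$, and then the
Cauchy-Schwarz inequality with respect to $k(t-s)\,ds$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $k_1(s):=\int_s^\infty k$, and note that $k_1\leq k/d$. Define
\[
\cL(t):=\cL_0(t)+\frac1{4k_1(0)}\int_0^tk_1(t-s)\cD(s)\,ds,\qquad
\Lambda:=C_1(1+\cD+Z)^{1/2}.
\]
By Lemma \ref{zt}, we can fix $C_1\geq2$ so that \eqref{E3} holds. The last
integral has derivative $k_1(0)\cD-Z$. Hence \eqref{dL0} and Young's inequality
yield
\[
\cL'\leq-\frac14\cD-\frac{Z}{4k_1(0)}+\frac{MK^2}2,
\]
which is \eqref{E1}. The sum in \eqref{split} is non-negative and vanishes at
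$t=0$. Since $W^{2,p}(\Omega)\subset L^\infty(\Omega)$, it is at most
$C\sum_j\|\partial_tz_j\|_p^2\leq C\Lambda^2$. Together with $k_1\leq k/d$, this
gives \eqref{E2}. Finally, \eqref{E4} follows from \eqref{u} and \eqref{flux}.
\end{proof}

\begin{rem}\label{converse}
The cancellation in Lemma \ref{identity} requires a symmetric matrix $P$ with
$\sum_kP_{jk}/D_k=a_j$. The dissipation of the signals is then the quadratic
form with matrix $S_{jk}=\frac12P_{jk}(D_j^{-1}+D_k^{-1})$. For any such $P$,
partial fractions give
\[
H(\omega^2)=\sum_{j,k}\frac{S_{jk}}{(D_j+i\omega)(D_k-i\omega)} .
\]
So $S$ can be positive semidefinite only if $H\geq0$. For $N=2$ one may take
$\Pi(s)=s\sqrt{a_1+a_2}+\sqrt{a_1D_2^2+a_2D_1^2}$ in Lemma \ref{factor}.
\end{rem}

\section{Local mass estimates}

Time plays no role in this section or the next. We show that $u$ cannot
concentrate too sharply in a ball of subcritical mass unless $\Lambda$ is large.
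Fix $\eta\in(0,\pi]$ and put
\begin{equation}\label{exponents}
\sigma:=\frac{\eta}{4\pi},\qquad p:=2-\frac\sigma2,\qquad p':=\frac{p}{p-1}.
\end{equation}
Let $u\in C^1(\overline\Omega)$ be positive with mass $M$. Write $V:=A^{-1}u$
and $J:=\nabla u-u\nabla V$. We assume that for some $Y$, $\cR$ and
$\Lambda\geq2$,
\begin{equation}\label{static}
J=uY+u\nabla A^{-1}\cR,\qquad
\Bigl(\io u|Y|^2\,dx\Bigr)^{1/2}+\|\cR\|_p\leq\Lambda .
\end{equation}
By \eqref{E3}, a solution satisfies \eqref{static} at each time, with
$Y=\nabla h$. The radius $r_*\in(0,1]$ in the next definition depends only on
$\Omega$ and is fixed below.

\begin{defn}[admissible radius]
A ball $B$ is \textbf{subcritical} if $u(B)\leq4\pi-\eta$, or if
$B\subset\Omega$ and $u(B)\leq8\pi-2\eta$. A function
$\ell:\overline\Omega\to(0,r_*]$ is \textbf{admissible} if it is
$\frac12$-Lipschitz and $B(x,\ell(x))$ is subcritical for every
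$x\in\overline\Omega$.
\end{defn}

\begin{prop}[potential bound]\label{potential}
Assume \eqref{static}, and let $\ell$ be admissible. Then, for all
$x\in\overline\Omega$,
\[
V(x)\leq C\log\frac{\Lambda}{\ell(x)},\qquad
\int_{\Omega\cap B(x,\ell(x))}|J|\,dy\leq C\Lambda^{p'}\ell(x)^{-\sigma}.
\]
The constant depends on $\eta$, but not on $\ell$.
\end{prop}

We work in conformal charts, with $B_r:=B(0,r)$. At an interior point $x_*$,
take $\Phi(x)=x_*+\varepsilon x$ with $\Phi(\overline{B_4})\subset\Omega$. At a
boundary point $x_*$, take a conformal map $\Phi$ of the upper half of $B_4$
into $\Omega$ with the following properties. It is a smooth embedding of the
closed half-disc, it maps the flat part into $\partial\Omega$ and $0$ to $x_*$,
and its image is a neighbourhood of $x_*$ in $\overline\Omega$. Such a map
exists by the Riemann and Kellogg-Warschawski theorems \cite{po}. We extend it
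to $B_4$ by even reflection, so that it is two-to-one off the flat part.

Finitely many sets $\Phi(B_1)$ cover $\overline\Omega$. By compactness, there
are $L\geq1$ and $r_*\in(0,1]$ such that each of these charts satisfies:
\begin{itemize}
\item[(a)] $\Phi$ is $L$-Lipschitz and $L^{-1}\leq|\Phi'|\leq L$;
\item[(b)] if $x_0\in B_1$, $y\in\overline\Omega$ and $|y-\Phi(x_0)|\leq r_*$,
then $y=\Phi(x)$ for some $x\in B_2$ with $|x-x_0|\leq L|y-\Phi(x_0)|$;
\item[(c)] if $x_0\in B_1$ lies on the flat part, then
$|x-x_0|\leq L|\Phi(x)-\Phi(x_0)|$ for all $x\in B_4$.
\end{itemize}
In a chart, put $\mu:=(u\circ\Phi)|\Phi'|^2$ on $B_4$ and $\mu:=0$ elsewhere.
Then $\mu$ is Lipschitz in $B_4$ and $\int\mu\leq2M$.

\begin{lem}[virial identity]\label{virial}
There is a vector field $\tilde J$ on $B_3$ with
$|\tilde J|\leq C(\mu+|J|\circ\Phi)$ such that, for every Lipschitz vector field
$X$ compactly supported in $B_3$,
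\begin{equation}\label{vir}
\int\mu\,\nabla\cdot X\,dx-\frac1{4\pi}\iint k_X(x,y)\mu(x)\mu(y)\,dxdy
+\int X\cdot\tilde J\,dx=0,
\end{equation}
where $k_X(x,y):=(X(x)-X(y))\cdot(x-y)/|x-y|^2$.
\end{lem}

\begin{proof}
Let $\Gamma(x):=-\frac1{2\pi}\log|x|$ and $\tilde V:=V\circ\Phi$. By conformal
invariance and the Neumann condition, $-\Delta\tilde V=\mu-|\Phi'|^2\tilde V$
weakly in $B_4$. Both $\tilde V$ and $\Gamma*\mu$ are bounded in $L^4(B_4)$ by
$CM$. Thus $\tilde V-\Gamma*\mu$ and its Laplacian are bounded in $L^4(B_4)$,
and interior regularity gives $|\nabla(\tilde V-\Gamma*\mu)|\leq C$ in $B_3$.
The chain rule gives
\[
\nabla\mu=\mu\nabla\tilde V+\mu\nabla\log|\Phi'|^2+|\Phi'|^2D\Phi^{T}(J\circ\Phi).
\]
Hence $\tilde J:=\nabla\mu-\mu\nabla\Gamma*\mu$ has the stated bound. Multiply
this relation by $X$, integrate by parts, and symmetrize the double integral in
$x$ and $y$.
\end{proof}

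\begin{lem}\label{morrey}
If $\bar x\in\overline\Omega$, $0<r\leq r_*$, and $B(\bar x,r)$ is subcritical,
then
\[
\io u(y)\Bigl(\frac{r}{|\bar x-y|}\Bigr)^{\sigma}dy
\leq C\Bigl(1+r\int_{\Omega\cap B(\bar x,r)}|J|\,dy\Bigr).
\]
\end{lem}

\begin{proof}
Write $\bar x=\Phi(x_0)$ with $x_0\in B_1$. Put $\rho:=r/L$ and
$B':=B(x_0,\rho)$, so that $\Phi(B')\subset B(\bar x,r)$. If
$B(\bar x,r)\subset\Omega$, then $B'$ does not meet the flat part and $\Phi$ is
injective on $B'$. In both cases of the definition, we obtain
\[
\mu(B')\leq8\pi-2\eta=4\pi(2-2\sigma).
\]
For $0<\varepsilon<\rho/2$, use \eqref{vir} with
\[
X:=(x-x_0)\psi(x),\qquad
\psi(x):=\bigl(\max\{|x-x_0|,\varepsilon\}^{-\sigma}-(\rho/2)^{-\sigma}\bigr)_+ .
\]
We have $|X|\leq\rho^{1-\sigma}$ and
$\nabla\cdot X\geq(2-\sigma)\psi-C\rho^{-\sigma}$. Since $\psi$ is radially
non-increasing,
\[
k_X(x,y)=\frac{\psi(x)+\psi(y)}2
+\frac{(\psi(x)-\psi(y))(|x-x_0|^2-|y-x_0|^2)}{2|x-y|^2}
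\leq\frac{\psi(x)+\psi(y)}2 .
\]
We use this bound on $B'\times B'$. If $x$ or $y$ lies outside $B'$, then
$|k_X|\leq2\rho^{-\sigma}$, because $X$ vanishes outside $B(x_0,\rho/2)$.
Therefore
\[
(2-\sigma)\int\mu\psi\,dx\leq(2-2\sigma)\int\mu\psi\,dx
+C\rho^{-\sigma}+\rho^{1-\sigma}\int_{B'}|\tilde J|\,dx .
\]
Letting $\varepsilon\to0$, we find
\[
\int\mu(x)\Bigl(\frac{\rho}{|x-x_0|}\Bigr)^\sigma dx
\leq C\Bigl(1+\rho\int_{B'}|\tilde J|\,dx\Bigr).
\]
By (a) and (b), this gives the claim for the part of the integral where
$|\bar x-y|\leq r_*$. The remaining part is at most $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{potential}]
Since $u$ is bounded, the number
\[
\Theta:=1+\sup_{x\in\overline\Omega}\io u(y)
\Bigl(\frac{\ell(x)}{|x-y|}\Bigr)^\sigma dy
\]
is finite. Fix $x$, and write $r:=\ell(x)$ and $B:=\Omega\cap B(x,r)$. For every
$z\in\Omega$,
\[
\int_Bu(y)|y-z|^{-\sigma}\,dy\leq C\Theta r^{-\sigma}.
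\]
Indeed, $\ell(z)\geq r/4$ if $|z-x|\leq3r/2$, and otherwise $|y-z|\geq r/2$ on
$B$. H\"older's inequality now yields
\[
I(z):=\int_B\frac{u(y)}{|y-z|}\,dy\leq(C\Theta r^{-\sigma})^{1/p}
\Bigl(\int_Bu(y)|y-z|^{-\frac{p-\sigma}{p-1}}\,dy\Bigr)^{1/p'} .
\]
As $p>2-\sigma$, we have $\frac{p-\sigma}{p-1}<2$, and so
$\|I\|_{p'}\leq C\Theta^{1/p}r^{-\sigma}$. By \eqref{static} and \eqref{green},
\begin{equation}\label{Jloc}
\int_B|J|\,dy\leq\sqrt M\,\Lambda+C\io I|\cR|\,dz
\leq C\Lambda\Theta^{1/p}r^{-\sigma}.
\end{equation}
Insert this into Lemma \ref{morrey} and take the supremum over $x$. We get
$\Theta\leq C\Lambda\Theta^{1/p}$, that is, $\Theta\leq C\Lambda^{p'}$. With
\eqref{Jloc}, this proves the second assertion. For the first, note that
\[
\log_+\frac1{|x-y|}\leq\log\frac1r
+\frac1\sigma\log\Bigl(1+\Bigl(\frac r{|x-y|}\Bigr)^\sigma\Bigr).
\]
By \eqref{green} and Jensen's inequality for $u\,dy/M$, we conclude that
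\[
V(x)\leq C+C\log\frac1r+C\log\Bigl(1+\frac\Theta M\Bigr)
\leq C\log\frac\Lambda r .\qedhere
\]
\end{proof}

\section{Lower bounds of $\cF$}

We give two lower bounds. The first is the usual one for mass at most $4\pi$.
The second allows any total mass, provided that the local mass is not much
larger than $4\pi$.

\begin{prop}[mass at most $4\pi$]\label{low1}
If $w\geq0$ is bounded and $m:=\io w\,dx\leq4\pi$, then
\[
\frac12\cQ(w)\leq\frac m{4\pi}\io w\log w\,dx+C,
\]
where $C$ depends only on $\Omega$. In particular, $\cF(w)\geq-C$.
\end{prop}

\begin{prop}[logarithmic lower bound]\label{low2}
Let $\eta=\pi$ in \eqref{exponents}, assume \eqref{static}, and let
$0<r_0\leq r_*$. Suppose that
\begin{equation}\label{twoballs}
u(B\cup B')\leq5\pi\quad\text{for any two balls $B,B'$ of radius $r_0$}.
\end{equation}
Then $\cF(u)\geq-C\log\Lambda$, where $C$ depends on $r_0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{low1}]
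The Chang-Yang inequality \cite{c-y} (see also \cite{n-s-y}) states that
\[
\log\io e^W\,dx\leq\frac1{8\pi}\|\nabla W\|_2^2+\frac1{|\Omega|}\io W\,dx+C
\quad\text{for all }W\in H^1(\Omega).
\]
Let $m=4\pi$ and $W:=A^{-1}w$. Then $\cQ(w)=\|W\|_{H^1}^2$ and
$\io W\,dx=4\pi$. By Jensen's inequality,
\[
\cQ(w)=\io wW\,dx\leq\io w\log w\,dx+4\pi\log\io e^W\,dx
\leq\io w\log w\,dx+\frac12\cQ(w)+C .
\]
For $0<m<4\pi$, apply this to $4\pi w/m$. The last assertion follows because
$w\log w\geq-1/e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low2}]
Here $\sigma=\frac14$. A ball is subcritical if its mass is at most $3\pi$. By
\eqref{twoballs}, so is every ball of radius at most $r_0$ contained in
$\Omega$. We proceed in three parts.

\step{(i) choice of an admissible radius}

Let $m(r):=\max_{x\in\partial\Omega}u(B(x,r))$, which is continuous and
non-decreasing. If a ball of radius $r$ centred in $\overline\Omega$ is not
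contained in $\Omega$, then its mass is at most $m(2r)$. So if
$m(r_0)\leq3\pi$, the constant $\ell=r_0/2$ is admissible. In that case
$V\leq C\log\Lambda$ by Proposition \ref{potential}, and the proof is complete.

Otherwise, choose $\lambda\in(0,r_0)$ and $x_*\in\partial\Omega$ with
$m(\lambda)=u(B(x_*,\lambda))=3\pi$, and put
\[
\ell(x):=c\max\{\lambda,|x-x_*|\},\qquad
c:=\min\Bigl\{\frac14,\frac{r_0}{r_0+\diam\Omega}\Bigr\}.
\]
Then $\ell\leq r_0$. Consider a ball $B(x,\ell(x))$ not contained in $\Omega$.
If $2\ell(x)\leq\lambda$, its mass is at most $3\pi$. If $2\ell(x)>\lambda$,
then $|x-x_*|>2\lambda$ and the ball is disjoint from $B(x_*,\lambda)$, so its
mass is at most $2\pi$ by \eqref{twoballs}. Thus $\ell$ is admissible, and
Proposition \ref{potential} gives
\begin{equation}\label{Vbound}
V(x)\leq C\log\Lambda+C\log_+\frac1{|x-x_*|}.
\end{equation}
For $0<s\leq\diam\Omega$, the set $\{x\in\Omega:s/2<|x-x_*|\leq s\}$ is covered
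by a bounded number of balls $B(x,\ell(x))$ with $\ell(x)\geq cs/2$. The
integral of $|J|$ over this set is therefore at most $C\Lambda^{p'}s^{-1/4}$.
Summing over dyadic $s$, we obtain
\begin{equation}\label{Jweight}
\io|x-x_*|^{3/4}|J|\,dx\leq C\Lambda^{p'}.
\end{equation}

\step{(ii) estimate of the excess mass}

Write $x_*=\Phi(x_0)$, where $x_0\in B_1$ lies on the flat part of a boundary
chart. Let $R$ be the largest number in $(0,\frac12]$ such that
$\mu(B(x_0,R))\leq8\pi$. Let $u_1$ be the restriction of $u$ to
$\Phi(B(x_0,R))$, extended by zero, and let $u_2:=u-u_1$. Since $\mu$ is even,
$u_1$ has mass at most $4\pi$. We claim that
\begin{equation}\label{excess}
\io u_2(x)|x-x_*|^{-1/4}\,dx\leq C\Lambda^{p'}.
\end{equation}
If $R=\frac12$, then by (b) the function $u_2$ vanishes in a ball of fixed
radius around $x_*$, and \eqref{excess} is clear. So let $R<\frac12$, in which
case $\mu(B(x_0,R))=8\pi$. By (b), it suffices to bound
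\[
E:=\int_{|x-x_0|\geq R}\mu(x)|x-x_0|^{-1/4}\,dx .
\]
Put $\psi(x):=\max\{|x-x_0|,R\}^{-1/4}$ and $X_0:=(x-x_0)\psi$. Almost
everywhere, $DX_0$ is symmetric with eigenvalues in $[\frac34\psi,\psi]$.
Integrating along the segment from $y$ to $x$, we see that $k_{X_0}\geq0$ and
\[
\begin{cases}
k_{X_0}(x,y)=R^{-1/4} & \text{if }x,y\in B(x_0,R),\\
k_{X_0}(x,y)\geq\frac34|x-x_0|^{-1/4} & \text{if }y\in B(x_0,R),\ x\notin B(x_0,R).
\end{cases}
\]
Let $X:=\zeta X_0$, where $\zeta$ is a fixed cutoff function supported in
$B(x_0,1)$ and equal to $1$ on $B(x_0,\frac12)$. The Lipschitz constant of
$X-X_0$ is bounded independently of $R$. Hence
\begin{align*}
\int\mu\,\nabla\cdot X\,dx&\leq16\pi R^{-1/4}+2E+C,\\
\frac1{4\pi}\iint k_X\,\mu(x)\mu(y)\,dxdy
&\geq\frac{(8\pi)^2}{4\pi}R^{-1/4}+\frac{2\cdot8\pi}{4\pi}\cdot\frac34E-C\\
&=16\pi R^{-1/4}+3E-C .
\end{align*}
The terms containing $R$ cancel in \eqref{vir}. Using (c) and \eqref{Jweight},
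we are left with
\[
E\leq C+\int_{B(x_0,1)}|x-x_0|^{3/4}|\tilde J|\,dx\leq C\Lambda^{p'} .
\]
This proves \eqref{excess}.

\step{(iii) conclusion}

By \eqref{excess} and Jensen's inequality,
$\io u_2\log_+(1/|x-x_*|)\,dx\leq C\log\Lambda$. Then \eqref{Vbound} gives
$\io u_2V\,dx\leq C\log\Lambda$. We have $u_1u_2=0$, and $G\geq0$ implies
$\cQ(u)\leq\cQ(u_1)+2\io u_2V\,dx$. Applying Proposition \ref{low1} to $u_1$,
we obtain
\[
\cF(u)\geq\cF(u_1)-\frac{|\Omega|}e-\io u_2V\,dx\geq-C\log\Lambda .\qedhere
\]
\end{proof}

\section{Uniform bounds}

We return to solutions of \eqref{P}. The following is the form of a familiar
boundedness criterion that we need.

\begin{prop}[entropy criterion]\label{criterion}
Let $0<T\leq\Tm$. If $\io u\log u\,dx$ and $\|\bb\|_\infty$ are bounded on
$[0,T)$, then so is $\|u\|_\infty$.
\end{prop}

\begin{proof}
Fix $T'<T$ and put
\[
U:=\sup_{t\leq T'}\|u(t)\|_\infty,\qquad
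S:=1+\sup_{t\leq T'}\|\nabla\varphi(t)+\bb(t)\|_\infty .
\]
The constants below may depend on the data, but not on $T'$. Let
$\varepsilon\in(0,1)$. The entropy bound provides $n_\varepsilon$ such that the
part of $u(t)$ on $\{u(t)>n_\varepsilon\}$ has mass at most $\varepsilon$ for
all $t<T$. Splitting $u$ at this level and using \eqref{z} and
\eqref{semigroup}, we find
\[
\|\nabla z_j(t)\|_\infty\leq C\|u_0\|_4+C\int_0^\infty(1+s^{-1/2})e^{-ds}
\Bigl(n_\varepsilon+\varepsilon+\min\Bigl\{U,\frac\varepsilon s\Bigr\}\Bigr)ds .
\]
Since $\int_0^\infty s^{-1/2}\min\{U,\varepsilon/s\}\,ds=4\sqrt{\varepsilon U}$,
it follows that $S\leq C_\varepsilon+C\sqrt{\varepsilon U}$, with $C$
independent of $\varepsilon$. Next, let $\tau\in(0,1]$ and apply Duhamel's
formula to \eqref{u} on $[(t-\tau)_+,t]$. By \eqref{semigroup},
\[
U\leq\|u_0\|_\infty+\frac{CM}\tau+C_2\sqrt\tau\,SU
\]
for some $C_2\geq1$. The choice $\tau=(2C_2S)^{-2}$ gives
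\[
U\leq2\|u_0\|_\infty+CS^2\leq C_\varepsilon+C\varepsilon U .
\]
For small $\varepsilon$, this bounds $U$ independently of $T'$.
\end{proof}

\section{Proof of Theorems \ref{subcritical} and \ref{critical}}

\begin{proof}[Proof of Theorem \ref{subcritical}]
Suppose that $\Tm<\infty$ or that $\sup_t\|v(t)\|_1<\infty$. In either case
$\bb$ is bounded on $[0,\Tm)$ by Proposition \ref{drift}. Both assertions of the
theorem follow once we show that $u$ is then bounded on $[0,\Tm)$.

Take $\eta:=\min\{\pi,4\pi-M\}$, and apply Proposition \ref{energy} with $p$
from \eqref{exponents}. Every ball is subcritical, so $\ell=r_*$ is admissible
and $0\leq V\leq C\log\Lambda$. Since $\varphi=V+A^{-1}\cR$ and
$\|A^{-1}\cR\|_\infty\leq C\|\cR\|_p$, we get $\|\varphi\|_\infty\leq C\Lambda$.
The function $w:=(ue^{-\varphi})^{1/2}$ satisfies
$|\nabla w|^2=\frac14ue^{-\varphi}|\nabla h|^2$. Hence
$\|w\|_{H^1}^2\leq e^{C\Lambda}(M+\Lambda^2)$, and Sobolev's inequality gives
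\[
\io u\log u\,dx\leq\|u\|_2^2\leq e^{2\|\varphi\|_\infty}\|w\|_4^4\leq e^{C\Lambda}.
\]
By \eqref{E2}, $\cL\leq e^{C_3\Lambda}$ for some $C_3$. By \eqref{E1}, we thus
have $\cL'<0$ whenever $\cL>\exp(C_3\sqrt{C_0/c_0})$. So $\cL$ is bounded above
on $[0,\Tm)$. Proposition \ref{low1} now gives
\[
\Bigl(1-\frac M{4\pi}\Bigr)\io u\log u\,dx\leq\cF(u)+C\leq\cL+C,
\]
and Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Suppose that $T:=\Tm<\infty$. Constants may depend on the solution. Take
$\eta=\pi$. By Proposition \ref{drift}, Proposition \ref{energy} applies on
$[0,T)$. We have $\cL'\leq C_0$, and $\cL\geq\cF(u)\geq-C$ by Proposition
\ref{low1}. Together with \eqref{E1}, this gives
\begin{equation}\label{finite}
\sup_{t<T}\cF(u(t))<\infty,\qquad\int_0^T\Lambda^2\,dt<\infty .
\end{equation}
By \eqref{E4}, $u(t)$ converges weakly, as $t\uparrow T$, to a measure $u_T$ of
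mass $4\pi$ on $\overline\Omega$. We distinguish two cases.

\step{(i) $u_T$ is not a Dirac mass}

We use the standard fact that Proposition \ref{low1} improves when the mass is
divided. Choose a Lipschitz function $\zeta:\overline\Omega\to[0,1]$ that equals
$1$ near one point of $\supp u_T$ and $0$ near another. There is $\theta>0$ such
that, for $t$ near $T$, both $\{\zeta=1\}$ and $\{\zeta=0\}$ carry mass at least
$\theta$. For $0<s<1$, let $u_s$ be the restriction of $u$ to $\{\zeta>s\}$.
Then $u_s$ and $u-u_s$ have mass at most $4\pi-\theta$, and
\[
\cQ(u)=\int_0^1\bigl(\cQ(u_s)+\cQ(u-u_s)\bigr)ds
+\iint G(x,y)|\zeta(x)-\zeta(y)|u(x)u(y)\,dxdy .
\]
The last integral is bounded by \eqref{green}. Proposition \ref{low1} therefore
gives
\[
\frac12\cQ(u)\leq\Bigl(1-\frac\theta{4\pi}\Bigr)\io u\log_+u\,dx+C .
\]
By \eqref{finite}, the entropy is bounded on $[0,T)$. Then $u$ is bounded by
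Proposition \ref{criterion}, which is a contradiction.

\step{(ii) $u_T$ is a Dirac mass at $x_*$}

We show that some mass must remain away from $x_*$; compare \cite{crit} for a
single signal. Choose $\zeta\in C_c^\infty(\Omega)$ with $\io\zeta^2\,dx=1$ and
$\rho>0$ with $|x-x_*|\geq2\rho$ on $\supp\zeta$. For $t$ near $T$, the mass
outside $B(x_*,\rho)$ is at most $3\pi$. At each such time, choose
$\varepsilon\in(0,r_*]$ so small that all balls of radius $\varepsilon$ have
mass at most $3\pi$. Then
\[
\ell(x):=\max\Bigl\{\varepsilon,\ \min\Bigl\{r_*,\frac{|x-x_*|-\rho}2\Bigr\}\Bigr\}
\]
is admissible. Hence $V\leq C\log\Lambda$ on $\supp\zeta$, with $C$ independent
of $\varepsilon$. Testing $AV=u$ with $\zeta^2V$ gives
\[
\io\zeta^2|\nabla V|^2\,dx\leq\io\zeta^2uV\,dx+\frac12\io V^2\Delta(\zeta^2)\,dx
\leq C\log\Lambda .
\]
Also $\|\nabla A^{-1}\cR\|_2\leq C\Lambda$. So the total drift
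$\mathbf{c}:=\nabla\varphi+\bb$ satisfies
$\io\zeta^2|\mathbf{c}|^2\,dx\leq C\Lambda^2$. By \eqref{u} and Young's
inequality,
\[
\frac d{dt}\io\zeta^2\log u\,dx
=\io(\nabla\log u-\mathbf{c})\cdot(\zeta^2\nabla\log u-2\zeta\nabla\zeta)\,dx
\geq-C\Lambda^2 .
\]
By \eqref{finite}, $\io\zeta^2\log u\,dx$ is bounded below. By Jensen's
inequality, $\io\zeta^2u\,dx$ stays away from zero. This contradicts
$\int\zeta^2\,du_T=0$.
\end{proof}

\section{Proof of Theorem \ref{blowup}}

We first give a criterion for blow-up, and then construct data that satisfy it.

\begin{prop}[blow-up criterion]\label{bu}
Let $M>0$ and $0<r_0\leq r_*$. There is $C_*>0$ with the following property.
Suppose that regular data of mass $M$ satisfy $E_0\leq1$, $\cF(u_0)\leq-C_*$
and
\[
u_0(B\cup B')\leq\frac{9\pi}2\quad\text{for any two balls $B,B'$ of radius $2r_0$}.
\]
Then $\Tm\leq C_*\exp(\cF(u_0)/C_*)$.
\end{prop}

\begin{proof}
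Take $\eta=\pi$. By Proposition \ref{drift}, Proposition \ref{energy} holds on
$[0,\min\{1,\Tm\})$ with the same constants for all such data. Let $T_1$ be the
supremum of all $t<\min\{1,\Tm\}$ such that $u(s)$ satisfies \eqref{twoballs}
for $0\leq s\leq t$. By Proposition \ref{low2} and \eqref{E2}, there is $C_4$
such that
\begin{equation}\label{loja}
\Lambda\geq e^{-\cL/C_4}\quad\text{on }[0,T_1).
\end{equation}
Let $\cL(0)=\cF(u_0)$ be so negative that $c_0e^{-2\cL(0)/C_4}\geq2C_0$. At any
time where $\cL\leq\cL(0)$, \eqref{E1} and \eqref{loja} give
$\cL'\leq-\frac{c_0}2\Lambda^2<0$. By continuity, this holds on all of
$[0,T_1)$. Using \eqref{loja} again, we get
\[
\frac d{dt}e^{\cL/C_4}\leq-\frac{c_0}{2C_4}\Lambda^2e^{\cL/C_4}
\leq-\frac{c_0}{2C_4}\Lambda .
\]
Since $\Lambda\geq2$, it follows that
\[
2T_1\leq\int_0^{T_1}\Lambda\,dt\leq\theta:=\frac{2C_4}{c_0}e^{\cF(u_0)/C_4}.
\]
Given two balls $B,B'$ of radius $r_0$, take an $r_0^{-1}$-Lipschitz function
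$\zeta$ with values in $[0,1]$ that equals $1$ on $B\cup B'$ and vanishes
outside the concentric balls of radius $2r_0$. By \eqref{E4},
\[
\int_{\Omega\cap(B\cup B')}u(t)\,dx\leq\frac{9\pi}2+\frac{C\theta}{r_0}
\quad\text{for }t<T_1 .
\]
If $\cF(u_0)$ is negative enough, then $\theta<1$ and the right-hand side is at
most $19\pi/4$. Thus \eqref{twoballs} holds with a margin up to $T_1$, and so
$T_1=\min\{1,\Tm\}$. As $T_1<1$, we conclude that $\Tm=T_1\leq\theta$. The
claim follows for large $C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Let $M>4\pi$. Fix $m$ with $4\pi<m<\min\{M,17\pi/4\}$, and $r_0\in(0,r_*]$ with
$8\pi r_0^2M/|\Omega|\leq\pi/4$. Fix $x_*\in\partial\Omega$. For small
$\varepsilon>0$, choose
$\rho_\varepsilon\in C_c^\infty(\Omega\cap B(x_*,\varepsilon))$ with
$0\leq\rho_\varepsilon\leq C\varepsilon^{-2}$ and $\io\rho_\varepsilon\,dx=1$.
Put
\[
u_0:=m\rho_\varepsilon+\frac{M-m}{|\Omega|},\qquad
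v_{j,0}:=\frac{\alpha_j}{D_j}A^{-1}u_0\geq0 .
\]
These data are smooth and regular, and $E_0=0$. Any two balls of radius $2r_0$
carry mass at most $m+\pi/4\leq9\pi/2$. Moreover,
\[
\io u_0\log u_0\,dx\leq2m\log\frac1\varepsilon+C .
\]
To estimate $\cQ(u_0)$ from below, take
\[
W(x):=\frac m\pi\log\frac{\diam\Omega}{\max\{|x-x_*|,\varepsilon\}}\geq0 .
\]
The length of $\Omega\cap\partial B(x_*,r)$ is $\pi r+O(r^2)$, so
$\|W\|_{H^1}^2\leq\frac{m^2}\pi\log\frac1\varepsilon+C$. Also
$\io u_0W\,dx\geq\frac{m^2}\pi\log\frac1\varepsilon-C$. Hence
\[
\cQ(u_0)\geq2\io u_0W\,dx-\|W\|_{H^1}^2\geq\frac{m^2}\pi\log\frac1\varepsilon-C,
\]
and therefore
\[
\cF(u_0)\leq2m\Bigl(1-\frac m{4\pi}\Bigr)\log\frac1\varepsilon+C\to-\infty
\quad(\varepsilon\to0).
\]
By Proposition \ref{bu}, $\Tm<T$ when $\varepsilon$ is small.
\end{proof}

\end{document}
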